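# Varolin's extension theorem from Hörmander's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Varolin's theorem on extending pluri-adjoint sections from a smooth hypersurface. It includes a proof of the required Ohsawa–Takegoshi type theorem, which comes from applying Hörmander's inequality once to a minimal holomorphic extension. No twisted estimate, cut-off function or limiting singular metric is used. We also show by an example that a curvature hypothesis, used in the original proof but omitted from the arXiv statement, cannot be dropped.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a connected projective manifold of dimension $n$. Let $Z\subset X$ be a smooth hypersurface with canonical section $T$. We identify $K_Z$ with $(K_X+Z)|_Z$ by $u\mapsto u\wedge dT$.

As in [V], the local weights $\varphi$ of a singular metric $e^{-\varphi}$ are locally integrable and locally bounded above. A weight with $i\partial\bar\partial\varphi\ge0$ is identified with its plurisubharmonic (psh) representative.

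Fix a number $\mu\ge1$ and a weight $\varphi_Z$ on $\mathcal O(Z)$ such that $|T|^2e^{-\varphi_Z}$ is bounded. Adding a constant to $\varphi_Z$, we assume
$$|T|^2e^{-\varphi_Z}\le 1 .$$
Call a weight $\kappa$ **admissible** if
$$i\partial\bar\partial\kappa\ge0\qquad\text{and}\qquad \mu\, i\partial\bar\partial\kappa\ge i\partial\bar\partial\varphi_Z .$$
Admissibility is preserved by taking averages and by adding psh weights.

**Theorem.** *Let $m\ge1$, and let $E,B$ be line bundles on $X$ with weights $\varphi_E,\varphi_B$. Assume that $\varphi_E+\varphi_B$ is admissible. If $m\ge2$, assume also that $\varphi_E$ is admissible and that $e^{-\varphi_E}$ is locally integrable on $Z$. Put*
$$F=m(K_X+Z+E)+B .$$
*Then every $s\in H^0(Z,F|_Z)$ for which $|s|^2e^{-\varphi_E-\varphi_B}$ is locally integrable on $Z$ extends to a holomorphic section of $F$ on $X$.*

This is [V, Theorem 1] with one necessary correction, explained below. (References to [V] are to the arXiv text.) The two integrability hypotheses in [V] carry an extra factor $e^{-\varphi_Z}$. They imply ours, because $\varphi_Z$ is locally bounded above.

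**The correction.** Hypothesis (P) of [V], as printed, asks only that $\varphi_E+\varphi_B$ be admissible. The proof there also uses the admissibility of $\varphi_E$: the steps $1\le p\le m-1$ of its induction apply the $L^2$ extension theorem with the weight $\psi_{k,p}+\varphi_E$. Without this hypothesis the statement is false.

Indeed, let $\Gamma$ be an elliptic curve, $X=\mathbb P^1\times\Gamma$ and $Z=\{0\}\times\Gamma$. Take $E=\mathcal O_X$, $\varphi_E=0$ and $B=\mathcal O(Z)$. Let $\varphi_B=\varphi_Z$ be the pull-back of the Fubini–Study weight. All the printed hypotheses (R), (B), (P), (T) hold with $\mu=1$, and all multiplier ideals are trivial. For $m=2$ we get $F=\mathrm{pr}_1^*\mathcal O(-1)$. This bundle is trivial on $Z$ and has no nonzero section on $X$.

The correction changes nothing when $m=1$, or when $B=\mathcal O_X$ and $\varphi_B=0$. The latter case is the one used for the algebro-geometric applications in [V], including Takayama's theorem [T].

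### 1.2. Previous proofs

Varolin's theorem was reproved and refined by Chi, Wang and Wang [CWW], who impose the curvature condition on every twisting factor, as we do. Both proofs have three parts.

**(a) An $L^2$ extension theorem** of Ohsawa–Takegoshi type [OT], with singular $\varphi_Z$. It is the main new result of [V], where it is proved by the twisted Bochner–Kodaira method of [MV]. See also [CWW, DHP].

For the classical Ohsawa–Takegoshi theorem, the simplest proofs I know are those of Chen [C] and of Berndtsson and Lempert [BL]. Chen uses only Hörmander's theorem. He cuts off a local extension and corrects it by solving a $\bar\partial$-equation, using the auxiliary weight $-\log(-\rho+\log(-\rho))$ with $\rho=\log(|z_n|^2+\varepsilon^2)$. Three terms are then estimated separately and balanced by a small parameter. Berndtsson and Lempert obtain the optimal constant, but rely on Berndtsson's theorem on the positivity of direct images.

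**(b) Păun's induction** [P], a simplification of Siu's [S]. It extends the powers of $s$ after twisting by a fixed ample bundle $A$.

**(c) Siu's limit metric** on $F$. It is constructed as a regularized upper limit of psh weights, and serves to remove $A$.

The recent proof of invariance of plurigenera for Kähler families [LPWZ] concerns a different setting and uses much heavier tools, such as singular Kähler–Einstein metrics.

### 1.3. What is new

We keep (b), and replace (a) and (c) by simpler arguments that I have not found in the literature.

* For (a), we take the holomorphic extension that minimizes one explicit norm. Minimality is an orthogonality relation, so Hörmander's inequality applies to this extension directly. The only error term is at most $2\varepsilon$ times *the quantity that was minimized*. There is no twisted identity, no cut-off, no correction term and no parameter to balance.
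* For (c), we fix a section $a$ of $A$ and extend $sa$ with bounds that force a limit of the extensions to be divisible by $a$. The limit is taken in the finite-dimensional space $H^0(X,F+A)$. No singular metric on $F$ is constructed.

Several ingredients are borrowed. Transferring orthogonality from one weight to another is an idea of Berndtsson and Charpentier [BC], also used in [C]. The weight $-\log t$ below is of Donnelly–Fefferman type, and weights $|T|^{2\delta-2}$ occur in [B, MV]. Minimal extensions for a family of weights are used differently in [BL]. The smoothing in Section 3 follows Siu and [CWW].

### 1.4. Tools

We use Cartan's Theorem B, Serre's global generation theorem, Montel's theorem, and the fact that $L^2$ holomorphic functions extend across analytic hypersurfaces. The only $L^2$ estimate we quote is Hörmander's.

Let $M$ be a Stein manifold with a locally biholomorphic map $z:M\to\mathbb C^n$. Integrate with respect to the pulled-back Lebesgue measure $d\lambda$.

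**Hörmander's theorem** ([H]; [D1, Théorème 4.1] with the Kähler metric $i\partial\bar\partial\Phi$). *Let $\Phi$ be smooth and strictly psh on $M$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le b\; i\partial\bar\partial\Phi$, where $b\ge0$ is a function with $\int_M be^{-\Phi}<\infty$. Then $\bar\partial w=\alpha$ has a solution with $\int_M|w|^2e^{-\Phi}\le\int_M be^{-\Phi}$.*

Suppose that $\alpha=\bar\partial v$, where $v\in L^2(M,e^{-\Phi})$ is orthogonal to all holomorphic functions in that space. Then $v$ is the solution of least norm, so
$$\int_M|v|^2e^{-\Phi}\le\int_M b\,e^{-\Phi}. \tag{H}$$

## 2. The minimal extension

In this section, $Y$ is a Stein manifold with a locally biholomorphic map $z:Y\to\mathbb C^n$, and $T$ is a holomorphic function on $Y$ with $dT\ne0$ along $Z=\{T=0\}$. Integrals over $Z$ are taken with respect to the measure $d\lambda_Z$ defined by the form $dz_1\wedge\dots\wedge dz_n/dT$.

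In one variable, $\delta\int_{|w|<r}|w|^{2\delta-2}d\lambda=\pi r^{2\delta}$. Using $T$ as a local coordinate, we deduce that
$$\delta\,|T|^{2\delta-2}\,d\lambda\longrightarrow \pi\, d\lambda_Z\quad\text{weakly as }\delta\downarrow0. \tag{1}$$

**Lemma.** *Let $\Omega\Subset Y$ be a Stein open set. Let $\kappa,\varphi$ be smooth functions near $\overline\Omega$ such that $\kappa$ and $\mu\kappa-\varphi$ are strictly psh and $|T|^2\le e^{\varphi}$. If $u\in\mathcal O(Z)$ satisfies $\int_{Z\cap\overline\Omega}|u|^2e^{-\kappa}\le1$, then there is $U\in\mathcal O(\Omega)$ with $U=u$ on $Z\cap\Omega$ and*
$$\int_\Omega|U|^2e^{-\varphi-\kappa}\le28\pi\mu .$$

*Proof.* For $0<\varepsilon\le\frac14$ put
$$t=1+\frac{\varphi-\log|T|^2}{\mu}\ge1,\qquad c=\frac{t}{t+1}\,e^{-\varepsilon t},\qquad Q_\varepsilon(U)=\int_\Omega c\,\Big|\frac UT\Big|^2e^{-\kappa}.$$
The density $c|T|^{-2}e^{-\kappa}$ is comparable to $|T|^{2\varepsilon/\mu-2}$ on $\Omega$. It is therefore integrable and bounded below by a positive constant.

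By Theorem B, $u$ has an extension $\tilde u\in\mathcal O(Y)$, and $Q_\varepsilon(\tilde u)<\infty$. So the holomorphic extensions of $u|_{Z\cap\Omega}$ to $\Omega$ with finite $Q_\varepsilon$ form a nonempty closed affine subspace of a Hilbert space. Let $U$ be the one that minimizes $Q_\varepsilon$. On the Stein manifold $M=\Omega\setminus Z$, set
$$f=\frac UT,\qquad v=\frac ct\,f=\frac{e^{-\varepsilon t}}{t+1}\,f,\qquad \Phi=\kappa-\log t .$$

*Orthogonality.* Since $c\le1\le t$, the function
$$|v|^2e^{-\Phi}=\frac{c^2}{t}|f|^2e^{-\kappa}$$
is integrable. Let $h\in L^2(M,e^{-\Phi})$ be holomorphic. Then $h$ is square integrable, so it extends holomorphically to $\Omega$. The function $Th$ vanishes on $Z$, and $Q_\varepsilon(Th)<\infty$. The minimality of $U$ now gives
$$0=\int_\Omega c\,f\,\bar h\,e^{-\kappa}=\int_M v\,\bar h\,e^{-\Phi}.$$

*The estimate.* On $M$ we have
$$i\partial\bar\partial\Phi=\Big(1-\frac1t\Big)i\partial\bar\partial\kappa+\frac1{\mu t}\,i\partial\bar\partial(\mu\kappa-\varphi)+\frac{i\partial t\wedge\bar\partial t}{t^2}\;>\;\frac{i\partial t\wedge\bar\partial t}{t^2}$$
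and
$$\bar\partial v=-\Big(\frac t{t+1}+\varepsilon t\Big)\,v\,\frac{\bar\partial t}{t}.$$
Moreover $\big(\frac t{t+1}+\varepsilon t\big)^2\le1-\frac1{t+1}+\varepsilon t(2+\varepsilon t)$. Hence (H) yields
$$\int_M|v|^2e^{-\Phi}\le\int_M\Big(1-\frac1{t+1}+\varepsilon t(2+\varepsilon t)\Big)|v|^2e^{-\Phi}.$$
Cancel the finite left side and use $(2+\varepsilon t)c\le2$. We obtain
$$\int_M\frac{c^2}{t(t+1)}|f|^2e^{-\kappa}\le\varepsilon\int_M(2+\varepsilon t)\,c^2|f|^2e^{-\kappa}\le2\varepsilon\,Q_\varepsilon(U)\le2\varepsilon\,Q_\varepsilon(\tilde u). \tag{2}$$

*The two ends of (2).* On $[1,\infty)$ the function $t(t+1)^{-3}e^{t/2-1}$ has its minimum $\frac2{27}$ at $t=2$. Since $\varepsilon\le\frac14$ and $\mu\ge1$, it follows that
$$\frac{c^2}{t(t+1)}=\frac{t\,e^{-2\varepsilon t}}{(t+1)^3}\ge\frac2{27}\,e^{1-t}\ge\frac2{27}\,|T|^2e^{-\varphi}.$$
Thus (2) gives $\int_\Omega|U|^2e^{-\varphi-\kappa}\le27\,\varepsilon\,Q_\varepsilon(\tilde u)$.

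Finally, $c\le(|T|^2e^{-\varphi})^{\varepsilon/\mu}$. So (1), with $\delta=\varepsilon/\mu$, shows that
$$\limsup_{\varepsilon\to0}\ \varepsilon\,Q_\varepsilon(\tilde u)\le\pi\mu\int_{Z\cap\overline\Omega}|u|^2e^{-\kappa}\le\pi\mu .$$
Any sufficiently small $\varepsilon$ therefore gives the required $U$. ∎

## 3. Singular weights

We return to the projective manifold $X$. Let $H$ be a line bundle with a weight $\kappa$. For sections $U$ of $K_X+Z+H$ and $u$ of $K_Z+H|_Z$, the expressions $|U|^2e^{-\varphi_Z-\kappa}$ and $|u|^2e^{-\kappa}$ are measures on $X$ and $Z$. In local coordinates they are the corresponding functions times Lebesgue measure. We set $|u|^2e^{-\kappa}=0$ wherever $u=0$, even if $\kappa=-\infty$ there.

**Proposition.** *Let $\kappa$ be an admissible weight on $H$. Every $u\in H^0(Z,K_Z+H|_Z)$ with $\int_Z|u|^2e^{-\kappa}<\infty$ has an extension $U\in H^0(X,K_X+Z+H)$ with*
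$$\int_X|U|^2e^{-\varphi_Z-\kappa}\le28\pi\mu\int_Z|u|^2e^{-\kappa}.$$

*Proof.* We may assume that $\int_Z|u|^2e^{-\kappa}=1$.

Pick a point on each component of $Z$. Choose rational sections of $H$ and $\mathcal O(Z)$ that are frames at these points, and rational functions $z_1,\dots,z_n$ that are local coordinates at these points. These properties persist on an affine Zariski neighbourhood $Y$ of the points. On $Y$, our sections and weights become functions. Exhaust $Y$ by increasing Stein open sets $\Omega_j\Subset Y$.

Let $\chi_j$ be radial mollifiers on $\mathbb C^n$ whose radii tend to $0$. Take the radii so small that convolution with $\chi_j$ in the coordinates $z$ is defined near $\overline\Omega_j$. Put
$$\kappa_j=\kappa*\chi_j+|z|^2/j,\qquad \varphi_{Z,j}=\varphi_Z*\chi_j .$$
By admissibility, $\kappa_j$ and $\mu\kappa_j-\varphi_{Z,j}$ are strictly psh. By the sub-mean value inequality,
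$$\kappa_j\ge\kappa,\qquad \varphi_{Z,j}\ge(\log|T|^2)*\chi_j\ge\log|T|^2 .$$
The Lemma therefore gives extensions $U_j\in\mathcal O(\Omega_j)$ with
$$\int_{\Omega_j}|U_j|^2e^{-\varphi_{Z,j}-\kappa_j}\le28\pi\mu .$$

The weights $\varphi_{Z,j}+\kappa_j$ are locally uniformly bounded above, and converge almost everywhere to $\varphi_Z+\kappa$. By Montel's theorem and Fatou's lemma, a subsequence of $(U_j)$ converges to an extension $U$ on $Y$ that satisfies the required estimate.

Since $\varphi_Z+\kappa$ is locally bounded above on $X$, the section $U$ is $L^2$ near $X\setminus Y$. Hence it extends holomorphically to $X$. It restricts to $u$ on $Z$, because $Z\cap Y$ is dense in $Z$. ∎

## 4. Proof of the Theorem

We may assume $s\not\equiv0$. For $N\ge1$ put
$$(E_N,\varphi_N)=\begin{cases}(E+B,\ \varphi_E+\varphi_B)&\text{if } m\mid N,\\ (E,\ \varphi_E)&\text{otherwise.}\end{cases}$$
Every $\varphi_N$ is admissible. Given a line bundle $A$, define
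$$G_0=A,\qquad G_N=K_X+Z+E_N+G_{N-1},$$
so that $G_{N+m}=G_N+F$. Choose $A$ so ample that each $G_p$ with $0\le p<m$ has a finite tuple $\sigma_p$ of sections without common zeros. For a tuple, $|\cdot|^2$ denotes the sum of the squared moduli of its entries.

Fix a smooth volume form $dV$ on $X$ and smooth metrics on $K_X,\mathcal O(Z),E,B,A$. Write $\|\cdot\|$ for the induced pointwise norms. We choose the metric on $A$ so that $\|\sigma_0\|\equiv1$. The letter $C$ denotes constants independent of the indices $N$ and $k$.

### Step 1. Păun's induction

For $N=km+p$ with $0\le p<m$, let $u_N=s^k\sigma_p|_Z$. This is a tuple of sections of $G_N|_Z$. There is a constant $J$ such that
$$\int_Z\frac{|u_N|^2}{|u_{N-1}|^2}\,e^{-\varphi_N}\le J\qquad\text{for all }N\ge1. \tag{3}$$
Indeed, wherever it is nonzero, the integrand equals one of the $m$ expressions
$$\frac{|\sigma_p|^2}{|\sigma_{p-1}|^2}\,e^{-\varphi_E}\quad(1\le p<m),\qquad\frac{|\sigma_0|^2}{|\sigma_{m-1}|^2}\,|s|^2e^{-\varphi_E-\varphi_B},$$
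according to the residue of $N$ modulo $m$. These are integrable by hypothesis.

Put $U_0=\sigma_0$. Suppose that $u_{N-1}$ has been extended to a tuple $U_{N-1}$ on $X$. Apply the Proposition to each entry of $u_N$, using the admissible weight $\log|U_{N-1}|^2+\varphi_N$ on $G_{N-1}+E_N$. By (3), and because $\varphi_Z,\varphi_E,\varphi_B$ are locally bounded above, we get an extension $U_N$ of $u_N$ with
$$\int_X\frac{\|U_N\|^2}{\|U_{N-1}\|^2}\,dV\le C .$$

The arithmetic–geometric mean inequality gives, almost everywhere,
$$\|U_N\|^{2/N}\le\frac1N\sum_{j=1}^N\frac{\|U_j\|^2}{\|U_{j-1}\|^2}.$$
Hence $\int_X\|U_N\|^{2/N}dV\le C$. (Compare the use of Hölder's inequality in [D2].) In a fixed finite system of local frames, $|U_N|^{2/N}$ is psh and is comparable to $\|U_N\|^{2/N}$ uniformly in $N$. The sub-mean value inequality therefore gives
$$\sup_X\|U_N\|^{2/N}\le C. \tag{4}$$

### Step 2. Division by a section of $A$

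Choose $a\in H^0(X,A)$ with $\|a\|\le1$ that does not vanish identically on any component of $Z$. For $k\ge1$ put
$$\theta_k=\frac{m-1}{km},\qquad \psi_k=\theta_k\log|U_{km}|^2+(1-\theta_k)\log|a|^2+\frac{\varphi_1+\dots+\varphi_m}{m}.$$
Since $U_{km}$ is a tuple of sections of $kF+A$, this is an admissible weight on
$$\tfrac{m-1}{m}F+A+\tfrac1m(E_1+\dots+E_m)=F+A-K_X-Z .$$

On $Z$ we have $U_{km}=s^k\sigma_0$. So almost everywhere on $Z$,
$$|sa|^2e^{-\psi_k}=\|a\|^{2\theta_k}\,|s|^{2/m}e^{-(\varphi_1+\dots+\varphi_m)/m}\le\prod_{p=1}^m\Big(\frac{|u_p|^2}{|u_{p-1}|^2}\,e^{-\varphi_p}\Big)^{1/m}.$$
By (3) and the arithmetic–geometric mean inequality, the right side has integral at most $J$.

The Proposition now extends $sa$ to a section $S_k\in H^0(X,F+A)$. By (4) we have $\|U_{km}\|^{2\theta_k}\le C$, so the estimate of the Proposition gives
$$\int_X\frac{\|S_k\|^2}{\|a\|^{2-2\theta_k}}\,dV\le C. \tag{5}$$

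As $\|a\|\le1$, the sequence $(S_k)$ is bounded in the finite-dimensional space $H^0(X,F+A)$. Let $S_\infty$ be the limit of a subsequence. Then $S_\infty|_Z=sa$. Since $\theta_k\to0$, Fatou's lemma and (5) give
$$\int_X\|S_\infty/a\|^2\,dV<\infty .$$
Hence $S=S_\infty/a$ extends across $\{a=0\}$ to a holomorphic section of $F$. It equals $s$ on the dense subset $Z\setminus\{a=0\}$ of $Z$, and so $S|_Z=s$. ∎

## 5. The multiply twisted version

The same proof gives the refinement [CWW, Theorem 1.1], without the assumption made there that $\varphi_Z$ is quasi-psh.

**Corollary of the proof.** *Let $\varphi_1,\dots,\varphi_m$ be admissible weights on line bundles $E_1,\dots,E_m$, none identically $-\infty$ on a component of $Z$. Let $\mathcal I_p$ be the multiplier ideal of $\varphi_p|_Z$, and put $F=\sum_{p=1}^m(K_X+Z+E_p)$. Then every section $s$ of $F|_Z\otimes\mathcal I_1\cdots\mathcal I_m$ extends to $X$.*

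*Proof.* Continue the sequence $(E_p,\varphi_p)$ periodically and define $G_N$ as before. Section 4 needs the tuples $\sigma_1,\dots,\sigma_{m-1}$ only on $Z$, and only in order to have (3).

Multiplier ideals are coherent by Nadel's theorem (see [D2]). So we can choose $A$ globally generated and so ample that each sheaf $G_p|_Z\otimes\mathcal I_1\cdots\mathcal I_p$, for $1\le p<m$, is generated by a tuple $\sigma_p$. Choose $\sigma_0$ as before.

Let $g_p$ be a tuple of local generators of $\mathcal I_p$. Locally we have
$$|u_p|\asymp|g_1|\cdots|g_p|\quad(0\le p<m),\qquad |u_m|\lesssim|g_1|\cdots|g_m| .$$
For $N\equiv p \pmod m$, the integrand in (3) is thus bounded locally by a constant times $|g_p|^2e^{-\varphi_p}$, which is integrable. So (3) holds, and the rest of Section 4 applies unchanged. ∎
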